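\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ez}{\epsilon_0}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\QO}{Q^{O(1)}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\hv}{\hat v}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On Escaping Saddle Points with Adam:\\ Sharp Rates under Relaxed Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
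We ask whether unmodified Adam escapes saddle points in finite time. The objective has a Lipschitz Hessian, and the gradient noise is dispersive and may grow with the gradient. All regularity is required only near one sublevel set. We show that Adam with constant hyper-parameters and an arbitrarily small stabilizer finds an $(\ve,\sqrt{\ve})$-second-order stationary point in $\tO(\ve^{-3.5})$ steps with high probability, the output being a moving average of its iterates. The best earlier second-order bound we know for this family of methods is $\tO(\ve^{-5})$, for a modified RMSProp. Up to logarithmic factors, our guarantee holds for every step-size $\eta\le\ve^{3/2}$ and every $\beta_2\ge1-\ve$, after $T=1/(\eta\ve^2)$ steps. A lower bound shows that none of these three conditions can be relaxed, so the rate $T^{-2/7}$ is exact for Adam.
\end{abstract}

\section{Introduction}

Adam \cite{kingma} is a standard method for the stochastic problem $\min_{x\in\R^d}f(x)$. It is now known to reach a point with $\|\nabla f(x)\|\le\ve$ in $\tO(\ve^{-4})$ steps under weak conditions \cite{defossez,li,wang,hong}. Such a point may be a saddle. When the Hessian is $\rho$-Lipschitz, the usual stronger target is a second-order stationary point:
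\begin{equation}\label{eq:sosp}
\|\nabla f(x)\|\le\ve,\qquad \lmin(\nabla^2f(x))\ge-\sqrt{\rho\ve}.
\end{equation}
For stochastic gradient descent (SGD), a line of work starting with \cite{ge} led to the bound $\tO(\ve^{-3.5})$ of Fang, Lin and Zhang \cite{fang}.

Much less is known for adaptive methods. Staib et al.\ \cite{staib} reached \eqref{eq:sosp} in $\tO(\ve^{-5})$ steps with a version of RMSProp that has a burn-in phase and periodically takes a much larger step. It has no momentum and no corrective terms. The other results we know on saddle avoidance for this family are asymptotic \cite{barakat,gadat}. This leaves open whether Adam itself escapes saddle points in polynomial time, whether it does so as fast as SGD, and which hyper-parameters allow it.

\begin{table}[t]
\centering\small
\caption{Steps needed for accuracy $\ve$, omitting logarithms and problem constants.}\label{tab}
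\smallskip
\begin{tabular}{lllcc}
\toprule
& Method & Changes to the update & Order & Steps\\
\midrule
\cite{fang} & SGD & none (averaged output) & second & $\ve^{-3.5}$\\
\cite{staib} & RMSProp & burn-in, periodic large steps & second & $\ve^{-5}$\\
\cite{adan} & Adan & Nesterov term, restarts & first & $\ve^{-3.5}$\\
\cite{hong} (no Hessian assumption) & Adam & none & first & $\ve^{-4}$\\
\textbf{Thm.~\ref{thm:main}} & Adam & none (averaged output) & \textbf{second} & $\ve^{-3.5}$\\
\textbf{Thm.~\ref{thm:lower}} & Adam & none (any fixed averaging) & first & $\Omega(\ve^{-3.5})$\\
\bottomrule
\end{tabular}
\end{table}

We answer these three questions. Up to logarithms and problem constants, Adam reaches \eqref{eq:sosp} when
\begin{equation}\label{eq:three}
\eta\le\ve^{3/2},\qquad 1-\beta_2\le\ve,\qquad T=1/(\eta\ve^2).
\end{equation}
A larger $\eta$, a smaller $\beta_2$ or a shorter horizon makes it fail on a one-dimensional problem. The range \eqref{eq:three} includes values of $\beta_2$ for which Adam renews its preconditioner many times during a single escape.

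Our starting point is the first-order analysis of Hong and Lin \cite{hong}. They replace Adam's step-size by a predictable proxy, apply a descent inequality to an auxiliary sequence, and prove by induction that the gradients stay bounded. Their induction pays for $T\eta^2$ and $T(1-\beta_2)$, and both quantities may grow polynomially under \eqref{eq:three}. We keep the scheme, but hold the proxy fixed over long epochs and run the induction on an epoch-wise descent inequality. Table~\ref{tab} compares the results.

\paragraph{Notations.} $\|\cdot\|$ is the Euclidean or the operator norm. Squares and square roots of vectors are coordinate-wise. The symbol $\tO$ hides logarithms and problem constants. Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line.

\section{Problem set up and algorithm}

Let $f\in C^2(\R^d)$ have infimum $f^*>-\infty$, and fix $\Delta>0$ with $f(x_1)-f^*\le\Delta$. The oracle returns $g(x,z)$ for a random sample $z$, and $\xi(x,z)=g(x,z)-\nabla f(x)$ is its noise. Fix $r_0>0$. A \emph{basic ball} is a closed ball of radius $r_0$ whose center $x$ has $f(x)\le f^*+2\Delta$. Let $\mathcal X$ be the union of the basic balls.

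\paragraph{Assumptions.}
\begin{itemize}[leftmargin=20pt]
\item (\textbf{A1}) Local smoothness: on each basic ball, $\|\nabla f\|\le G$, the maps $\nabla f$ and $g(\cdot,z)$ are $L$-Lipschitz for every $z$, and $\nabla^2f$ is $\rho$-Lipschitz.
\item (\textbf{A2}) Affine noise: for $x\in\mathcal X$, $\E\xi=0$ and $\E\exp\big(\|\xi\|^2/(\sigma^2+\sigma_1^2\|\nabla f(x)\|^2)\big)\le\mathrm e$.
\item (\textbf{A3}) Coordinate variances: for $x\in\mathcal X$ and all $i$, $\gamma^2\le\E\xi_i^2\le\nu^2+\sigma_1^2\|\nabla f(x)\|^2$, where $0<\gamma\le\nu\le\sigma$.
\item (\textbf{A4}) Dispersive noise: there is $\gamma_0>0$ with the following property. Let $x\in\mathcal X$, and let a Borel set $\mathcal A$ meet every line of some fixed direction in a set of diameter at most $\gamma_0$. Then $\Prob(\xi\in\mathcal A)\le1/2$.
\end{itemize}
We do not assume that the iterates stay in $\mathcal X$. Proving this is part of the analysis.

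The assumptions are local versions of those of \cite{fang}. If $f$ is globally $L$-smooth, then $G=2\sqrt{L\Delta}+Lr_0$ works. The conditions on $f$ also hold for every coercive $C^3$ function. Noise of size $\sigma_0^2+\sigma_1^2\|\nabla f\|^p$, as in \cite{hong}, satisfies (A2) on $\mathcal X$ after a change of constants. Assumption (A3) only names two constants: it follows from (A2) and (A4) with $\nu=\sigma$ and $\gamma=\gamma_0/3$. Assumption (A4) holds whenever the noise has an independent $N(0,\gamma_0^2I)$ component. Some condition of this kind is needed, since noiseless Adam never leaves an exact saddle.

\begin{algorithm}[t]
\caption{Adam}\label{alg}
\begin{algorithmic}
\STATE \textbf{Input:} $T$, $x_1\in\R^d$, $\beta_1,\beta_2\in[0,1)$, $\eta>0$, $\ez>0$, $m_0=v_0=0$.
\FOR{$t=1,\dots,T$}
\STATE Draw an independent sample $z_t$ and set $g_t=g(x_t,z_t)$;
\STATE $m_t=\beta_1m_{t-1}+(1-\beta_1)g_t$, \quad $v_t=\beta_2v_{t-1}+(1-\beta_2)g_t^2$;
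\STATE $\hat m_t=m_t/(1-\beta_1^t)$, \quad $\hv_t=v_t/(1-\beta_2^t)$, \quad $D_t=\mathrm{diag}(\sqrt{\hv_t})+\ez I$;
\STATE $x_{t+1}=x_t-\eta D_t^{-1}\hat m_t$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\paragraph{Adam.} Algorithm~\ref{alg} is the original method of \cite{kingma}. Given a window length $K$, we write $\bar x_t=\frac1K\sum_{j=t-K+1}^tx_j$. These averages are never fed back into the algorithm.

\section{Second-order convergence of Adam}

For $\delta,\theta\in(0,1)$, define an effective step-size, a condition number and a logarithmic factor:
\[
\alpha=\frac{2\eta}{\gamma+\ez},\qquad \kappa=\frac{\nu+\ez}{\gamma+\ez},\qquad \iota=\log\frac{\mathrm e\,dT}{\delta}.
\]
The following number controls all lower-order terms:
\[
Q=2+d+\iota+\Delta+G+L+\rho+\sigma+\sigma_1+\frac1\Delta+\frac1\rho+\frac1{r_0}+\frac1\gamma+\frac1{\gamma_0}+\frac1\theta+\frac1{1-\beta_1}.
\]

\begin{theorem}\label{thm:main}
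There are universal constants $c_0,C_0>0$ for which the following holds. Assume (A1)--(A4), $0<\ez\le\sigma$ and $0<\ve\le Q^{-C_0}$. Put $B=\sqrt{c_0\theta\ve/\rho}$ and $K=\lceil B/(\alpha\ve)\rceil$. Suppose that
\begin{equation}\label{eq:par}
\alpha\le\frac{c_0\theta\ve B}{\sigma^2\iota^2},\qquad 1-\beta_2\le Q^{-C_0}\ve,\qquad T=\Big\lceil\frac{100\Delta}{\theta\alpha\ve^2}\Big\rceil .
\end{equation}
Then, with probability at least $1-\delta$, at least $(1-\theta)T$ indices $t\in\{K,\dots,T\}$ satisfy
\[
\|\nabla f(\bar x_t)\|\le C_0\sqrt\kappa\,\ve,\qquad
\min\big\{\lmin(\nabla^2f(\bar x_t)),\,\lmin(\nabla^2f(x_t))\big\}\ge-C_0\kappa\iota^2\sqrt{\rho\ve/\theta}.
\]
\end{theorem}

With the largest step-size in \eqref{eq:par},
\[
T=\mathcal O\big(\Delta\sqrt\rho\,\sigma^2\iota^2\,\theta^{-5/2}\,\ve^{-7/2}\big).
\]
This corresponds to $\eta\approx T^{-3/7}$ and $\ve\approx T^{-2/7}$. Dividing $\ve$ by $C\kappa^2\iota^4/\theta$ gives exactly \eqref{eq:sosp}. The constants $G,L,\sigma_1,\gamma_0,\beta_1$ affect only the thresholds on $\ve$ and $\beta_2$. Apart from these thresholds, the dimension appears only through $\iota$, $\sigma$ and $\kappa$.

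We always have $\kappa\le\nu/\gamma$, so the bound is uniform as $\ez\to0$. If $\ez\ge\nu$, then $\kappa\le2$. A good index can be recognized from the run itself (Remark~\ref{rem:test}), so one may fix $\theta=1/2$ and output a single point with confidence $1-\delta$.

The theorem also covers the tuning of \cite{hong}, for which no averaging is needed.

\begin{corollary}\label{cor}
Assume (A1)--(A4) and $0<\ez\le\sigma$. Let $\eta=c_1/\sqrt T$ and $\beta_2=1-c_2/T$ for constants $c_1,c_2>0$, and fix $\delta,\theta\in(0,1)$. For all large $T$, with probability at least $1-\delta$, at least $(1-2\theta)T$ of the iterates satisfy
\[
\|\nabla f(x_t)\|\le\tO(T^{-1/4}),\qquad \lmin(\nabla^2f(x_t))\ge-\tO(T^{-1/8}).
\]
\end{corollary}

\section{Necessity of the hyper-parameter conditions}

The next result shows that all three conditions in \eqref{eq:three} are needed, even for first-order stationarity.

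\begin{theorem}\label{thm:lower}
Fix $\beta_1\in[0,1)$. There are $c,C>0$, depending only on $\beta_1$, such that the following holds for $T\ge C$ and $\ez\in(0,1]$. Let $\eta$ and $\beta_2$ satisfy
\[
\ve:=\max\big\{(\eta T)^{-1/2},\ \eta^{2/3},\ 1-\beta_2\big\}\le(\log T)^{-C}.
\]
Then there is a one-dimensional problem, satisfying (A1)--(A4) with universal constants, on which every deterministic convex combination $\bar x$ of $\{x_t:T/2\le t\le T\}$ has
\[
\Prob\big(|f'(\bar x)|\ge c\,\ve\big)\ge c .
\]
\end{theorem}

Since $\max\{(\eta T)^{-1/2},\eta^{2/3}\}\ge T^{-2/7}$, the exponent in Theorem~\ref{thm:main} is exact. At the best step-size, this rate is attained precisely when $1-\beta_2$ is at most of order $\eta^{2/3}$, up to logarithms. The same scaling was proposed in \cite{staib} for a different reason, as the best choice for estimating the preconditioner.

\section{Related works}

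\subsection{Convergence of Adam}
Adam can diverge for a fixed $\beta_2$ \cite{reddi}, and its limits are in general zeros of a modified vector field \cite{dereich}. For $\beta_2$ close to one, first-order rates are known with bounded gradients \cite{defossez}, with affine noise \cite{wang,hong} and under generalized smoothness \cite{li,hong}. Recent work treats second-moment noise \cite{jinA,jinB} and non-smooth objectives \cite{liu}. None of these results controls the Hessian at the output. First-order complexity $\ve^{-3.5}$ is known for altered methods, such as Adan with restarts \cite{adan} and clipped Adam with an averaged output \cite{ahn}.

\subsection{Escaping saddle points}
Polynomial bounds for SGD appear in \cite{ge,daneshmand,fang}. From \cite{fang} we take the dispersive noise assumption, the scales of the step-size and window, and the device of following the iterates until they leave a small ball. The coupling of two runs that differ along the most negative direction is due to Jin et al.\ \cite{jin17}. The view of RMSProp as preconditioned SGD is that of \cite{staib}. Their noise condition is a lower bound on a second-moment matrix, which is weaker than (A4).

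\subsection{Lower bounds}
Arjevani et al.\ \cite{arjevani} prove an $\Omega(\ve^{-3.5})$ bound for zero-respecting methods under bounded variance. Their instance does not satisfy our assumptions. With Lipschitz sample gradients, methods that evaluate one sample at several points reach $\tO(\ve^{-3})$ \cite{spider}. Theorem~\ref{thm:lower} is therefore specific to Adam. It quantifies two known effects: the bias of averaged constant-step SGD on non-quadratic objectives \cite{dieuleveut}, and the bias of Adam under asymmetric noise \cite{reddi,dereich}.

\section{Proof sketch}

The full proof of Theorem~\ref{thm:main} is in Appendices~\ref{app:main} and~\ref{app:escape}. Here we take $\eta\approx\ve^{3/2}$, so that $B\approx\ve^{1/2}$ and $K\approx\ve^{-2}$.

\paragraph{Proxy step-size.} Following \cite{hong}, we remove the momentum through an auxiliary sequence $y_t$ and use a predictable step-size. Such proxies go back to \cite{ward}, and the auxiliary sequence to \cite{ghadimi}. This turns Adam into preconditioned SGD with a gradient error of order $\eta+(1-\beta_2)+1/t$.

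\paragraph{Descent over an epoch.} We freeze the proxy until $y_t$ moves by $B$, the preconditioner moves by $\ve^{2/5}$, or $K$ steps pass. The usual descent lemma would charge $K\eta^2\approx\ve$ for the noise in an epoch. An exact identity for quadratics (Lemma~\ref{lem:quad}) charges only $\eta\approx\ve B$. So each move by $B$ lowers $f$ by order $\ve B$.

\paragraph{Counting changes of the preconditioner.} Up to an error $\ve^{1/2}$, the vector $\hv_t$ is an exponential average of a sequence that jumps by order $B$ once per epoch. Averaging does not increase total variation, whatever the value of $\beta_2$. Hence only a small fraction of epochs end because the preconditioner moved.

\paragraph{Bounding function values through induction.} These estimates are valid while the run stays near the sublevel set, and summing them shows that it does. This is the induction of \cite{hong,attia}, applied to epochs. It also shows that most of the time is spent in epochs in which nothing moves. Averages over such epochs have small gradients.

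\paragraph{Escaping.} Near a saddle we couple two runs of Adam. Their momenta and preconditioners also differ, and the change in the preconditioner multiplies the whole Hessian. We control this term by tracking both the difference of the runs and its image under the Hessian. The difference grows exponentially, so the run cannot stay.

\section{Conclusion}

Unmodified Adam reaches second-order stationary points at the rate $T^{-2/7}$ known for SGD. Up to logarithms, \eqref{eq:three} describes exactly the constant hyper-parameters for which it reaches accuracy $\ve$.

\paragraph{Limitations.} The thresholds on $\ve$ and $\beta_2$ depend polynomially on $Q$, hence on the dimension, and we have not optimized the powers of $\kappa$ and $\theta$. The noise must be dispersive, which excludes finite sums unless a small perturbation is added. The lower bound concerns constant hyper-parameters and fixed averaging weights.

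\newpage
\appendix
Appendix~\ref{app:lemmas} collects general tools. Appendix~\ref{app:main} proves Theorem~\ref{thm:main} and Corollary~\ref{cor}, and Appendix~\ref{app:lower} proves Theorem~\ref{thm:lower}. The proof of the escape lemma is deferred to Appendix~\ref{app:escape}.

\section{Complementary lemmas}\label{app:lemmas}

\begin{lemma}\label{lem:conc}
Let $X_1,\dots,X_n$ be adapted to a filtration $(\F_j)$, and let $\E_j=\E[\,\cdot\mid\F_{j-1}]$. Each of the following bounds holds with probability at least $1-\delta$.
\begin{enumerate}[label=(\roman*),leftmargin=22pt]
\item If $X_j\in\R^d$, $\E_jX_j=0$ and $\E_j\exp(\|X_j\|^2/s_j^2)\le\mathrm e$ with deterministic $s_j$, then $\|\sum_j X_j\|^2\le C\log(2d/\delta)\sum_j s_j^2$.
\item If $X_j\in\R$, $\E_jX_j=0$ and $\E_j\exp(X_j^2/s_j^2)\le\mathrm e$ with predictable $s_j$, then for a fixed $\lambda>0$, $\sum_j X_j\le\frac34\lambda\sum_j s_j^2+\lambda^{-1}\log(1/\delta)$.
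\item If $X_j\ge0$, $\E_j\exp(X_j/s)\le\mathrm e$, and deterministic weights satisfy $\sum_j\pi_j^2\le\omega$, then $|\sum_j\pi_j(X_j-\E_jX_j)|\le Cs\sqrt\omega\log(2/\delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the vector Hoeffding inequality of \cite{jinnote}. Part (ii) is \cite[Lemma~1]{liorabona}. For (iii), Taylor's formula gives $\E_j\exp(\lambda(X_j-\E_jX_j))\le\exp(C\lambda^2s^2)$ for $|\lambda|\le1/(2s)$. Use this with $\lambda=\pm\pi_j/(2s\sqrt\omega)$ and apply Markov's inequality.
\end{proof}

The next lemma replaces the usual descent lemma. It allows an indefinite Hessian, and its noise term grows only logarithmically in the number of steps.

\begin{lemma}\label{lem:quad}
Let $H$ be symmetric with $\alpha\|H\|\le1/2$, and let $\varphi(w)=\la\ell,w\ra+\frac12\la w,Hw\ra$. For each $n\ge1$ there are matrices $\Gamma_{n,0},\dots,\Gamma_{n,n-1}$, depending only on $(\alpha,H,n)$, with
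\[
\|\Gamma_{n,j}\|^2\le\frac{\alpha}{j+1}+\frac\alpha{n-j},
\]
such that every sequence $w_0=0$, $w_{j+1}=w_j-\alpha(\ell+Hw_j+\zeta_j+r_j)$ satisfies
\[
\varphi(w_n)\le-\frac{\|w_n\|^2}{4\alpha n}+2\Big\|\sum_{j<n}\Gamma_{n,j}\zeta_j\Big\|^2+2\alpha\sum_{j<n}\|r_j\|^2 .
\]
\end{lemma}
\begin{proof}
Put $A=I-\alpha H\succ0$, $\Phi=\alpha\sum_{k<n}A^k$ and $\Psi=\frac12\Phi^{-1}(I+A^n)$. These matrices commute, and $H=\Phi^{-1}(I-A^n)$. With $E=\alpha\sum_{j<n}A^{n-1-j}(\zeta_j+r_j)$ we have $w_n=-\Phi\ell-E$. Eliminating $\ell$ and using Young's inequality,
\[
\varphi(w_n)=-\la w_n,\Psi w_n\ra-\la\Phi^{-1}E,w_n\ra\le-\tfrac12\la w_n,\Psi w_n\ra+\big\|[\Phi(I+A^n)]^{-1/2}E\big\|^2 .
\]
For $a>0$ and $0\le k<n$ we have $a^k\le1+a^n$. Hence $\Psi\succeq I/(2\alpha n)$.

Define $\Gamma_{n,j}=\alpha[\Phi(I+A^n)]^{-1/2}A^{n-1-j}$, and let $k=n-1-j$. On an eigenvector of $A$ with eigenvalue $a$, the matrix $\Gamma_{n,j}^2$ acts as
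\[
\alpha\cdot\frac{a^k}{\sum_{l<n}a^l}\cdot\frac{a^k}{1+a^n}\le\alpha\,\frac{a^k}{\sum_{l<n}a^l}.
\]
The last fraction is at most $1/(k+1)$ if $a\le1$, and at most $1/(n-k)$ if $a\ge1$. This bounds $\|\Gamma_{n,j}\|$. The fractions sum to one over $k$, so Cauchy--Schwarz in each eigendirection gives $\|\sum_j\Gamma_{n,j}r_j\|^2\le\alpha\sum_j\|r_j\|^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Preliminary}

We write $a\lesssim b$ if $a\le\QO b$ with a universal exponent, and $a\asymp b$ if also $b\lesssim a$. We call $a$ \emph{negligible} against $b$ if $a\lesssim\ve^cb$ for a universal $c>0$. The constant $c_0\le1$ is chosen first and $C_0$ last. Since $\ve\le Q^{-C_0}$, a negligible term is then smaller than $b/Q^{C}$ for each of the finitely many exponents $C$ that we need. From \eqref{eq:par},
\begin{equation}\label{eq:scales}
\eta\asymp\alpha\lesssim\ve^{3/2},\qquad B\asymp\ve^{1/2},\qquad \eta K\asymp\ve^{-1/2},\qquad \eta T\asymp\ve^{-2},\qquad \frac B\ve\le\alpha K\le\frac{2B}\ve .
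\end{equation}
Also $\beta_1\le\beta_2$ and $K\le T$. Set
\[
a_-=\frac{\gamma+\ez}2,\quad b=\frac{\beta_1}{1-\beta_1},\quad \bar\sigma^2=\sigma^2+\sigma_1^2G^2,\quad n_0=\lceil\ve^{-1/2}\rceil,\quad n_1=\lceil\ve^{-5/4}\rceil .
\]
Thus $\eta=a_-\alpha$. Let $P_t=D_t^{-1}$, $\xi_t=g_t-\nabla f(x_t)$, $V(x)=\E[g(x,z)^2]\in\R^d$, and $\F_t=\sigma(z_1,\dots,z_t)$.

With $\omega_t=(1-\beta_2)/(1-\beta_2^t)$ and $\pi_{t,k}=\omega_t\beta_2^{t-k}$,
\[
\hv_t=(1-\omega_t)\hv_{t-1}+\omega_tg_t^2=\sum_{k\le t}\pi_{t,k}g_k^2 .
\]
The weights $\pi_{t,k}$ increase in $k$ and sum to one, and $\beta_2^t\le1/(1+t(1-\beta_2))$. Therefore
\begin{equation}\label{eq:weights}
\frac1t\le\omega_t\le\frac1t+1-\beta_2,\qquad \pi_{t,k}\le\min\Big\{\omega_t,\frac1{t-k+1}\Big\}.
\end{equation}
The vector $\hat m_t$ is a convex combination of the $g_k$ with weights at most $\beta_1^{t-k}\le t\pi_{t,k}$. By Jensen's inequality, $\hat m_t^2\le t\hv_t$. So, deterministically,
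\begin{equation}\label{eq:early}
\|x_t-x_1\|\lesssim\eta n_0^{3/2}\lesssim\ve^{3/4}\qquad(t\le n_0+1).
\end{equation}

Define $y_t=x_t$ for $t\le n_0$ and $y_t=x_t-\eta bP_{t-1}m_{t-1}$ for $t>n_0$. Let $h_t=\nabla f(y_t)$. Call a time $t$ \emph{regular} if for all $j<t$,
\begin{equation}\label{eq:regular}
f(y_j)\le f^*+2\Delta,\qquad\|\xi_j\|\le2\bar\sigma\sqrt\iota,\qquad \min_i\hv_{j,i}\ge\gamma^2/4\ \text{ if }j\ge n_0 .
\end{equation}
This event belongs to $\F_{t-1}$. The last condition gives $D_j\succeq a_-I$.

\begin{lemma}\label{lem:proxy}
Let $t$ be regular. For $2\le j\le t$, the points $x_j,y_j$ lie within $r_0/2$ of $y_{j-1}$, and $\|x_j-y_j\|\lesssim\eta$. For $j<t$, the norms of $g_j,m_j,\hv_j,D_j$ are $\lesssim1$. For $n_0<j<t$,
\begin{equation}\label{eq:y}
y_{j+1}=y_j-\eta P_{j-1}g_j-\eta R_j=y_j-\eta P_{j-1}(h_j+\xi_j+e_j),
\end{equation}
where $\|R_j\|\lesssim\omega_j$ and $\|e_j\|\lesssim\eta+\omega_j$. In particular $\|y_{j+1}-y_j\|\lesssim\eta$. Moreover, $R_j/\omega_j$ is a function of $(g_j,m_j,\hv_{j-1},\hv_j)$ with Lipschitz constant $\lesssim1$ on the range just described.
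\end{lemma}
\begin{proof}
Suppose that $x_1,\dots,x_j\in\mathcal X$ for some $j<t$. Then $\|g_k\|\le G+2\bar\sigma\sqrt\iota$ for $k\le j$, which bounds $m_j,\hat m_j,\hv_j$ and $D_j$. If $j\ge n_0$, then $\|P_j\|\le1/a_-$, so $\|x_{j+1}-x_j\|$ and $\|x_{j+1}-y_{j+1}\|$ are $\lesssim\eta$. If $j<n_0$, use \eqref{eq:early}. In both cases $x_{j+1}$ and $y_{j+1}$ are within $r_0/2$ of $y_j$, which is the center of a basic ball. The first claims follow by induction.

The identity $(1+b)m_j-bm_{j-1}=g_j$ gives the first equality in \eqref{eq:y}, with
\begin{equation}\label{eq:R}
R_j=(1+b)(P_j-P_{j-1})m_j+\frac{\beta_1^j}{1-\beta_1^j}P_jm_j .
\end{equation}
Here $\beta_1^j/(1-\beta_1^j)\le1/(j(1-\beta_1))\lesssim\omega_j$. Let $p(v)=1/(\sqrt v+\ez)$. Coordinate-wise,
\[
P_j-P_{j-1}=\omega_j(g_j^2-\hv_{j-1})\int_0^1p'\big((1-u)\hv_{j-1}+u\hv_j\big)\,du .
\]
On $[\gamma^2/4,\infty)$ we have $|p|,|p'|,|p''|\lesssim1$. This proves both claims on $R_j$. Finally, set $e_j=\nabla f(x_j)-h_j+D_{j-1}R_j$.
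\end{proof}

\subsection{Start point and decomposition}

Fix a regular time $s>n_1$. We freeze the proxy step-size at $s$ and change coordinates:
\[
S=(a_-P_{s-1})^{1/2},\qquad S_j=SD_{s-1}P_{s+j-1},\qquad w_j=S^{-1}(y_{s+j}-y_s),\qquad H=S\nabla^2f(y_s)S .
\]
These objects depend on $s$. We have $\|S\|\le1$, $\|S^{-1}\|\lesssim1$ and $\|H\|\le L$, so $\alpha\|H\|\le1/2$. By Lemma~\ref{lem:proxy}, the ball of radius $4B$ around $y_s$ lies in a basic ball.

Let $\mathcal I_j\in\F_{s+j-1}$ be the event that $s+j$ is regular, $\|h_{s+j}\|\le2\ve^{2/5}$ and $\|D_{s+j-1}-D_{s-1}\|\le2\ve^{2/5}$. On $\mathcal I_j$,
\begin{equation}\label{eq:Sj}
\|S_jS^{-1}-I\|\lesssim\ve^{2/5},\qquad\|S_j\|\le2,\qquad\sigma^2+\sigma_1^2\|\nabla f(x_{s+j})\|^2\le2\sigma^2 .
\end{equation}
Hence the vectors $\zeta_j=\mathbf 1_{\mathcal I_j}S_j\xi_{s+j}$ are martingale differences, sub-Gaussian with $s_j^2=8\sigma^2$ in the sense of Lemma~\ref{lem:conc}(i). If $\mathcal I_j$ holds and $s+j+1$ is regular, then \eqref{eq:y} becomes
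\begin{equation}\label{eq:w}
w_{j+1}=w_j-\alpha\big(Sh_{s+j}+\zeta_j+(S_j-S)h_{s+j}+S_je_{s+j}\big),\qquad\|S_je_{s+j}\|\le\tfrac12\rho B^2 .
\end{equation}
The last bound holds because $\|e_{s+j}\|\lesssim\ve^{5/4}+Q^{-C_0}\ve$, while $\rho B^2=c_0\theta\ve$.

We split the times after $n_1$ into consecutive \emph{epochs}. An epoch that starts at $s$ consists of the times $s,\dots,s+n-1$ and \emph{ends at} $s+n$. Its length $n\ge1$ is the first index at which
\[
\|D_{s+n-1}-D_{s-1}\|\ge\ve^{2/5},\qquad\text{or}\qquad\|w_n\|\ge B,\qquad\text{or}\qquad n=K .
\]
The epoch is \emph{drifting} if the first condition holds. Otherwise it is \emph{moving} if the second holds, and \emph{calm} if not. Separately, we call an epoch \emph{flat} if $\|h_s\|\le\ve^{2/5}$.

\subsection{Probabilistic estimations}

\begin{lemma}\label{lem:event}
There is an event $\mathcal E$ of probability at least $1-\delta/2$ on which the following hold.
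\begin{enumerate}[label=(E\arabic*),leftmargin=30pt]
\item For regular $t\le T$: $\|\xi_t\|\le2\bar\sigma\sqrt\iota$.
\item For regular $t\le T$: $\|\hv_t-\sum_{k\le t}\pi_{t,k}V(x_k)\|_\infty\lesssim\sqrt{\omega_t}$.
\item For regular $t\le T+1$ and $n_0<s\le t$:
\[
-\sum_{j=s}^{t-1}\la h_j,P_{j-1}\xi_j\ra\le\frac14\sum_{j=s}^{t-1}\la h_j,P_{j-1}h_j\ra+\QO .
\]
\item For regular $s\in(n_1,T]$ and $n\le2K$, with $\Gamma_{n,j}$ built from $H$:
\[
\Big\|\sum_{j<n}\zeta_j\Big\|\le C\sigma\sqrt{K\iota},\qquad\Big\|\sum_{j<n}\Gamma_{n,j}\zeta_j\Big\|^2\le C\alpha\sigma^2\iota^2 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Multiply each term at time $j$ by the predictable indicator that $j$ is regular. On that event $x_j\in\mathcal X$, so (A2) applies. Then (E1) is Markov's inequality. For (E2), use Lemma~\ref{lem:conc}(iii) on $g_{k,i}^2$ with $s=2(G^2+\bar\sigma^2)$. For (E3), use part (ii) with $s_j^2=\bar\sigma^2\la h_j,P_{j-1}h_j\ra/a_-$ and $\lambda=a_-/(3\bar\sigma^2)$. For (E4), use part (i) conditionally on $\F_{s-1}$, together with $\sum_j\|\Gamma_{n,j}\|^2\le C\alpha\iota$. Take a union bound over the $O(dT^2)$ statements.
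\end{proof}

The second probabilistic estimate concerns saddles. For $s>n_1$ and $0\le j\le K$, say that the run is \emph{held at step $j$} if $s+j$ is regular, $\|h_s\|\le\ve^{2/5}$, and
\[
\max_{i\le j}\|w_i\|<B,\qquad\max_{i\le j}\|D_{s+i-1}-D_{s-1}\|<\ve^{2/5},\qquad\alpha\sum_{i<j}\|h_{s+i}\|\le\ve^{1/6}.
\]
These events decrease in $j$, and the $j$-th belongs to $\F_{s+j-1}$.

\begin{lemma}[Escape]\label{lem:escape}
Let $\lambda_*=C_1\iota^2\ve/B$ for a large universal $C_1$. For each $s>n_1$,
\[
\Prob\big(\lmin(H)\le-\lambda_*\text{ and the run is held at step }K\big)\le\frac\delta{2T}.
\]
\end{lemma}

\subsection{Deterministic estimations}

In this subsection and the next, we work on $\mathcal E$. Put $\vartheta=\eta+(1-\beta_2)^2\lesssim\ve^{3/2}$.

\begin{lemma}\label{lem:first}
If $t\le T+1$ is regular and $n_0<s\le t$, then
\[
f(y_t)-f(y_s)\le-\frac{\eta}{\QO}\sum_{j=s}^{t-1}\|h_j\|^2+\QO\,\eta\,\big(1+(t-s)\vartheta\big).
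\]
\end{lemma}
\begin{proof}
By \eqref{eq:y}, smoothness and Young's inequality,
\[
f(y_{j+1})-f(y_j)\le-\tfrac34\eta\la h_j,P_{j-1}h_j\ra-\eta\la h_j,P_{j-1}\xi_j\ra+\QO\big(\eta\|e_j\|^2+\eta^2\big).
\]
Sum over $j$ and apply (E3). By \eqref{eq:weights}, $\sum_j\|e_j\|^2\lesssim1+(t-s)\vartheta$. Finally, $\|D_{j-1}\|\lesssim1$.
\end{proof}

\begin{lemma}\label{lem:epoch}
Consider an epoch that starts at $s$. Let $n\ge1$ be at most its length, with $s+n\le T+1$ regular. Then $\|w_n\|\le2B$ and $f(y_{s+n})-f(y_s)\lesssim\ve B$. If $n$ is the full length, then:
\begin{enumerate}[label=(\roman*),leftmargin=22pt]
\item a moving epoch has $f(y_{s+n})-f(y_s)\le-\ve B/10$;
\item a calm epoch is flat, and has $f(y_{s+n})-f(y_s)\le\theta\ve B/200$ and $\alpha\sum_{j<K}\|h_{s+j}\|\lesssim\ve^{1/5}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each step of $w_j$ has length $\lesssim\eta$, so $\|w_n\|\le2B$. Thus $\|h_{s+j}-h_s\|\le2LB$ for $j\le n$, which is negligible against $\ve^{2/5}$.

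\emph{The epoch is not flat.} Let $u=\|h_s\|>\ve^{2/5}$. Then $u/2\le\|h_{s+j}\|\le2u$, and $\vartheta$ is negligible against $u^2$. Lemma~\ref{lem:first} gives
\[
f(y_{s+n})-f(y_s)\le-\eta nu^2/\QO+\QO\eta\lesssim\ve B .
\]
If the epoch is moving, then $B\lesssim\eta n$. So $f$ drops by at least $B\ve^{4/5}/\QO-\QO\ve B\ge\ve B$.

If the epoch were calm, then $n=K$, and $f$ could drop by at most $2uB$. This would give $\ve^{-1/2}u^2\lesssim u\ve^{1/2}+\ve^{3/2}$, so $u\lesssim\ve$, a contradiction.

\emph{The epoch is flat.} Now $\mathcal I_j$ holds for $j<n$, and $|f(y_{s+n})-f(y_s)|\lesssim\ve^{2/5}B\lesssim\ve^{9/10}$. Since $\eta K\vartheta\lesssim\ve$, Lemma~\ref{lem:first} and Cauchy--Schwarz give
\begin{equation}\label{eq:l2}
\alpha\sum_{j<n}\|h_{s+j}\|^2\lesssim\ve^{9/10},\qquad\alpha\sum_{j<n}\|h_{s+j}\|\lesssim(\alpha K\ve^{9/10})^{1/2}\lesssim\ve^{1/5}.
\end{equation}
For $j<n$ we have $\|Sh_{s+j}-Sh_s-Hw_j\|\le\rho B^2/2$. So \eqref{eq:w} has the form of Lemma~\ref{lem:quad}, with $\ell=Sh_s$ and $\|r_j\|\le\rho B^2+\QO\ve^{2/5}\|h_{s+j}\|$. By \eqref{eq:l2},
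\[
\alpha\sum_{j<n}\|r_j\|^2\le2\alpha K\rho^2B^4+\QO\ve^{17/10}.
\]
Taylor's formula gives $f(y_{s+n})-f(y_s)\le\varphi(w_n)+\rho(2B)^3/6$. With Lemma~\ref{lem:quad} and (E4),
\[
f(y_{s+n})-f(y_s)\le-\frac{\|w_n\|^2}{4\alpha K}+C\big(\alpha\sigma^2\iota^2+\alpha K\rho^2B^4+\rho B^3\big)+\QO\ve^{17/10}.
\]
By \eqref{eq:par} and \eqref{eq:scales}, each term in the bracket is at most $2c_0\theta\ve B$. The last term is negligible against $\ve B$. For small $c_0$, the right side is therefore at most $-\ve\|w_n\|^2/(8B)+\theta\ve B/200$. This proves the remaining claims.
\end{proof}

\begin{lemma}\label{lem:drift}
Let $t\le T+1$ be regular. Let $N_m$ and $N_d$ count the moving and the drifting epochs that end by time $t$. Then $N_d\lesssim\ve^{1/10}(N_m+T/K)$.
\end{lemma}
\begin{proof}
By (A1) and (A2), $V$ is bounded and Lipschitz on each basic ball, with constants $\lesssim1$. Define $U_k=V(x_k)$ for $k\le n_1$. For $n_1<k<t$, define $U_k=V(y_s)$, where $s$ is the start of the epoch containing $k$. Then $\|U_k-V(x_k)\|_\infty\lesssim B$. Let $\bar U_k=\sum_{l\le k}\pi_{k,l}U_l$. By (E2),
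\begin{equation}\label{eq:track}
\|\hv_k-\bar U_k\|_\infty\lesssim\ve^{1/2}\qquad(n_1\le k<t).
\end{equation}
The point $\bar U_k$ lies on the segment from $\bar U_{k-1}$ to $U_k$. Hence
\[
\|\bar U_k-\bar U_{k-1}\|_\infty+\|U_k-\bar U_k\|_\infty=\|U_k-\bar U_{k-1}\|_\infty\le\|U_k-U_{k-1}\|_\infty+\|U_{k-1}-\bar U_{k-1}\|_\infty .
\]
Let $N\le N_m+N_d+T/K$ be the number of epochs that end by time $t$. After $n_1+1$, the sequence $U_k$ changes only between epochs, by $\lesssim B$ each time. Summing the display gives
\[
\sum_{n_1<k<t}\|\bar U_k-\bar U_{k-1}\|_\infty\lesssim1+NB .
\]
During a drifting epoch, some coordinate of $\hv$ changes by at least $\gamma\ve^{2/5}$. By \eqref{eq:track}, $\bar U$ then changes by at least $\gamma\ve^{2/5}/2$. So $N_d\lesssim\ve^{-2/5}+\ve^{1/10}N$. Absorb $N_d$ on the left and use $T/K\asymp\ve^{-3/2}$.
\end{proof}

\subsection{Bounding function values}

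\begin{proposition}\label{pro:induct}
On $\mathcal E$, the time $T+1$ is regular, and at most $20\Delta/(\ve B)$ moving epochs end by that time.
\end{proposition}
\begin{proof}
Let $t\le T+1$ be regular. By \eqref{eq:early} and Lemma~\ref{lem:first}, the increase of $f(y_j)$ up to time $\min\{t,n_1+1\}$ is $\lesssim\ve^{3/4}+\eta(1+n_1\vartheta)$. This is negligible against $\Delta$.

The calm epochs raise $f$ by at most
\[
\frac TK\cdot\frac{\theta\ve B}{200}\le\frac{\theta\alpha\ve^2T}{200}\le0.51\Delta .
\]
The drifting epochs and the unfinished one raise it by $\lesssim(N_d+1)\ve B$. By Lemma~\ref{lem:drift}, this is negligible against $N_m\ve B+\Delta$. With Lemma~\ref{lem:epoch}(i), we obtain
\begin{equation}\label{eq:total}
f(y_t)\le f(x_1)+\tfrac34\Delta-\tfrac1{11}N_m\ve B\le f^*+2\Delta .
\end{equation}
So the first condition in \eqref{eq:regular} holds at $j=t$. If $t\le T$, the second holds by (E1). The third holds by (E2), because each coordinate of $V$ is at least $\gamma^2$ on $\mathcal X$ and $\sqrt{\omega_t}\lesssim\ve^{1/4}$ for $t\ge n_0$. Thus $t+1$ is regular.

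Time $1$ is regular, so induction gives the first claim. The second follows from \eqref{eq:total} at $t=T+1$ and $f\ge f^*$.
\end{proof}

Lemma~\ref{lem:first} with $s=n_0+1$ and $t=T+1$ now yields
\begin{equation}\label{eq:mean}
\sum_{t\le T}\|\nabla f(x_t)\|^2\lesssim n_0+\frac1\eta+T\vartheta\lesssim T\ve^{3/2}.
\end{equation}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work on $\mathcal E$, and outside the events of Lemma~\ref{lem:escape} for all $s\le T$. This has probability at least $1-\delta$. Call an epoch \emph{good} if it ends by time $T+1$, is calm, and has $\|D_{s-1}\|\le3(\nu+\ez)$. In a good epoch, $S^2\succeq I/(6\kappa)$.

\emph{Most windows are covered by good epochs.} Suppose a calm epoch has $\|D_{s-1}\|>3(\nu+\ez)$. Then $\|\hv_k\|_\infty\ge4\nu^2$ at each of its $K$ times $k$. By (E2) and (A3), $1\lesssim\sum_l\pi_{k,l}\|\nabla f(x_l)\|^2$ at these times. By \eqref{eq:weights}, $\sum_{k\le T}\pi_{k,l}\lesssim1$ for each $l$. So \eqref{eq:mean} shows that such epochs have total length $\lesssim T\ve^{3/2}$.

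Next, Proposition~\ref{pro:induct} and Lemma~\ref{lem:drift} give
\[
KN_m\le\frac{40\Delta}{\alpha\ve^2}\le0.4\,\theta T,\qquad KN_d\lesssim\ve^{1/10}T .
\]
Each epoch meets at most $2K$ windows $\{t-K+1,\dots,t\}$, and $n_1+K$ is negligible against $T$. Hence, for all but $\theta T$ indices $t\le T$, the window is covered by one good epoch or by two consecutive ones. Fix such a $t$, and let $s$ be the start of the first covering epoch.

\emph{Gradient.} Write the window as $\{s+j:j_0\le j<j_0+K\}$. The events $\mathcal I_j$ hold for all $j<j_0+K$. The matrices $S$ of the two epochs differ negligibly, so $\|w_j\|\le3B$ for $j\le j_0+K$. Let $\bar h$ be the mean of $h_{s+j}$ over the window. Sum \eqref{eq:w} over the window, and use (E4) and Lemma~\ref{lem:epoch}(ii):
\[
\|S\bar h\|\le\frac{6B}{\alpha K}+C\sigma\sqrt{\frac\iota K}+\frac{\QO\ve^{2/5+1/5}}{\alpha K}+\rho B^2\le C\ve .
\]
Here we used $\sigma^2\iota/K\le\sigma^2\iota\alpha\ve/B\le\ve^2$ and $1/(\alpha K)\lesssim\ve^{1/2}$.

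Let $\bar y$ be the mean of $y_{s+j}$ over the window. The Hessian is Lipschitz, so $\|\nabla f(\bar y)-\bar h\|\le C\rho B^2$. Also $\|\bar x_t-\bar y\|\lesssim\eta$. Therefore $\|\nabla f(\bar x_t)\|\le C\sqrt\kappa\,\ve$.

\emph{Curvature.} By Lemma~\ref{lem:epoch}(ii), the run from $s$ is held at step $K$. Hence $H\succeq-\lambda_*I$, and $\nabla^2f(y_s)\succeq-\lambda_*S^{-2}\succeq-6\kappa\lambda_*I$. Both $x_t$ and $\bar x_t$ lie within $4B$ of $y_s$. Their Hessians are thus bounded below by $-6\kappa\lambda_*-4\rho B\ge-C\kappa\iota^2\sqrt{\rho\ve/\theta}$.
\end{proof}

\begin{remark}\label{rem:test}
Whether an epoch is good depends only on $y_t$, $D_t$ and the parameters, so it can be checked during the run. On the event above a good epoch exists, and the average over the first one satisfies both bounds of the theorem.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor}]
Define $\ve$ by $\theta\alpha\ve^2T=100\Delta$. Then $\ve$ is of order $T^{-1/4}$, and all hypotheses of Theorem~\ref{thm:main} hold for large $T$. This gives the curvature bound outside $\theta T$ indices. The middle expression in \eqref{eq:mean} is $\tO(\sqrt T)$, so the gradient bound fails for at most $\theta T$ further indices.
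\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $x_1=0$ and $g_t=f'(x_t)+\xi_t$. The $\xi_t$ are i.i.d.\ with a fixed bounded density of bounded support, and
\[
\E\xi=0,\qquad\E\xi^2=1,\qquad\E\xi^3<0 .
\]
Take $\Delta=r_0=\gamma=\nu=1$, $\theta=1/2$ and $\delta=1/T$. For the functions below, (A1)--(A4) hold with universal constants, and $Q=O(\log T)$.

Lemma~\ref{lem:proxy}, (E1)--(E3) and Lemma~\ref{lem:first} use only $\eta\lesssim\ve^{3/2}$ and $1-\beta_2\le\ve\le Q^{-C_0}$, so they apply here. As in Proposition~\ref{pro:induct}, all times are regular on (E1)--(E3) once we show that $f(y_t)\le f^*+2$ at every regular $t$. Because the noise is bounded, the bounds of Lemma~\ref{lem:proxy} hold with constants depending only on $\beta_1$. In this section $c,C$ may depend on $\beta_1$, and $o(1)$ tends to zero uniformly as $T\to\infty$.

\paragraph{Case 1: $\ve=(\eta T)^{-1/2}$.} Let $c_1\le1$. Take $f'$ smooth and non-decreasing, equal to $-c_1\ve$ up to the point $1/(2c_1\ve)$ and to zero from one unit further on. Then $f(0)-f^*\le1$. By \eqref{eq:y}, \eqref{eq:weights} and Lemma~\ref{lem:conc}(i), with probability $1-o(1)$, every regular $t\le T+1$ has
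\[
|y_t|\le o(1)+C\big(\eta T\ve+\eta\sqrt{T\iota}+\eta\log T+\eta T(1-\beta_2)\big)\le C'/\ve .
\]
Here $C'\ge1$ does not depend on $c_1$. Choose $c_1=1/(4C')$. Then $f(y_t)\le f(0)+1/4$, so all times are regular. All iterates stay on the linear part of $f$, and $|f'(\bar x)|=c_1\ve$.

\paragraph{Case 2: $\ve>(\eta T)^{-1/2}$.} Let
\[
f'(x)=\ve F(x/\sqrt\ve),\qquad F(X)=X+\psi(X),\qquad\psi(X)=\tfrac12\big(\sqrt{1+X^2}-1\big).
\]
Then $F(0)=0$, $\frac12\le F'\le\frac32$ and $|f'''|\le\frac12$. Thus $\sqrt\ve(f-f^*)\le f'^2\le3\sqrt\ve(f-f^*)$.

Where $f\ge f^*+1$, the quantity $\vartheta$ is negligible against $f'^2$. Apply Lemma~\ref{lem:first} from the last crossing of this level. It gives $f(y_t)\le f^*+1+o(1)$ at every regular $t$. So all times are regular on (E1)--(E3), and $|f'(x_t)|\le C\ve^{1/4}$.

Call $j$ \emph{typical} if it is regular and $|\hv_k-1|\le\ve^{1/5}$ for $n_0\le k<j$. By (E2), $T+1$ is typical with probability $1-o(1)$. Put $\bar\eta=\eta\sqrt\ve$, $\tau=\eta/\ve^{3/2}\le1$ and $j_0=\lceil T/4\rceil$. Note that $\bar\eta T\ge\ve^{-3/2}$.

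Let $X_{j_0}=y_{j_0}/\sqrt\ve$ if $j_0$ is typical, and $X_{j_0}=0$ otherwise. For $j\ge j_0$ define
\begin{equation}\label{eq:X}
X_{j+1}=X_j-\bar\eta\,p_jF(X_j)-\bar\eta\,\varrho_j-\sqrt{\bar\eta\tau}\,p_j\xi_j .
\end{equation}
Here $p_j=P_{j-1}$ if $j$ is typical, and $p_j=p(1)$ otherwise. Likewise, $\varrho_j=\ve^{-1}\big(R_j+P_{j-1}(f'(x_j)-f'(y_j))\big)$ if $j+1$ is typical, and $\varrho_j=0$ otherwise. By \eqref{eq:y}, $X_j=y_j/\sqrt\ve$ for all $j$ whenever $T+1$ is typical.

The coefficient $p_j=p(1)+o(1)$ is predictable, with $p(1)\in[\frac12,1]$. Also $|\varrho_j|\le C$, because $\omega_j\le2\ve$. By \eqref{eq:R}, when $j+1$ is typical,
\[
R_j/\omega_j=(1+b)\,p'(1)\,(\xi_j^2-1)\big(\beta_1m_{j-1}+(1-\beta_1)\xi_j\big)+o(1).
\]
Since $\xi_j$ is independent of the past and $(1+b)(1-\beta_1)=1$,
\begin{equation}\label{eq:bias}
\E\varrho_j=\frac{\omega_j}\ve\,p'(1)\,\E\xi^3+o(1),\qquad p'(1)\,\E\xi^3\ge c .
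\end{equation}

The last two terms in \eqref{eq:X} are bounded by $C\sqrt{\bar\eta}$ and have conditional mean $O(\bar\eta)$. The first two have absolute value at most $(1-c\bar\eta)|X_j|$. Expanding the fourth power gives $\E X_{j+1}^4\le(1-c\bar\eta)\E X_j^4+C\bar\eta$. Since $X_{j_0}^4\le C\ve^{-3}$, we get $\E X_j^4\le C$ for $j\ge0.3T$.

We claim that $p(1)\E\psi(X_j)+\E\varrho_j\ge c$ for $j\ge0.4T$. If $\tau<1$, then $\ve=1-\beta_2\le\omega_j$, and the claim follows from \eqref{eq:bias} and $\psi\ge0$. If $\tau=1$, squaring \eqref{eq:X} gives
\[
\E X_{j+1}^2\ge\E X_j^2+\bar\eta\big(c-C(\E X_j^2)^{1/2}\big)\qquad(j\ge0.3T).
\]
So $\E X_j^2\ge c$ for $j\ge0.4T$. The fourth-moment bound and the Paley--Zygmund inequality then give $\E\psi(X_j)\ge c$, while $\E\varrho_j\ge-o(1)$. This proves the claim.

Taking expectations in \eqref{eq:X} now gives $\E X_{j+1}\le(1-\bar\eta p(1))\E X_j-c\bar\eta$ for $j\ge0.4T$. Hence $\E X_j\le-c$ for $j\ge T/2$. The convex combination $\bar X$ corresponding to $\bar x$ therefore has $\E|\bar X|\ge c$ and $\E\bar X^2\le C$. By Paley--Zygmund, $|\bar X|\ge c$ with probability at least $c$. With probability $1-o(1)$ we have $\bar x/\sqrt\ve=\bar X+o(1)$. Since $|F(X)|\ge|X|/2$, the theorem follows.\qed

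\section{Omitted proof in Appendix~\ref{app:main}}\label{app:escape}

\begin{proof}[Proof of Lemma~\ref{lem:escape}]
Condition on $\F_{s-1}$. We may assume that the run is held at step $0$ and that $\lambda:=-\lmin(H)\ge\lambda_*$. Let $u$ be a unit eigenvector for $-\lambda$. Set
\[
A=I-\alpha H,\qquad a=\|A\|=1+\alpha\lambda,\qquad n=\Big\lceil\frac{2\iota}{\alpha\lambda}\Big\rceil\le\frac{3\iota}{\alpha\lambda}.
\]
Then $a^n\ge\mathrm e^\iota\ge T$, $K/n\ge C_1\iota/3$ and $\rho B\le\lambda/(C_1\iota^2)$. It suffices to prove that, for $k+n\le K$,
\begin{equation}\label{eq:block}
\Prob(\text{held at step }k+n\mid\F_{s+k-1})\le5/6 .
\end{equation}
Indeed, $\lfloor K/n\rfloor$ applications of \eqref{eq:block} give the lemma when $C_1$ is large.

Put $t=s+k$, condition on $\F_{t-1}$, and assume that the run is held at step $k$. The future depends on $z_t$ only through $\xi_t$. Let $\Pi(\xi)$ be the probability of being held at step $k+n$ when $\xi_t=\xi$, and let $\mathcal A=\{\xi:\Pi(\xi)>2/3\}$. We show that $\mathcal A$ meets each line of direction $S_k^{-1}u$ in a set of diameter at most $\gamma_0$. Then (A4) gives $\Prob(\xi_t\in\mathcal A)\le1/2$, which implies \eqref{eq:block}.

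Suppose instead that $\xi,\xi'\in\mathcal A$ satisfy $\xi-\xi'=qS_k^{-1}u$ and $\|\xi-\xi'\|>\gamma_0$. Put $\upsilon=\alpha|q|$. Then $\eta\lesssim\upsilon$ and $\|\xi-\xi'\|\lesssim\upsilon/\eta$. Start two runs from these two noise values, and give them the same later samples. With probability above $1/3$, both are held at step $k+n$.

From now on, the subscript $i$ refers to time $t+i$, that is, to step $k+i$. A prime marks the second run, and $\partial$ denotes the difference between the runs. Thus $\partial w_0=\partial x_0=0$. Let $\mathcal H_i\in\F_{t+i-1}$ be the event that both runs are held at step $k+i$ and
\begin{equation}\label{eq:IH}
\|\partial w_l\|\le2a^l\upsilon,\qquad\|H\partial w_l\|\le(2\lambda+\ve^{1/8})\,a^l\upsilon\qquad(l\le i).
\end{equation}

\paragraph{Differences of the internal states.} Let $\pi_l=\pi_{t+l,t}$ and $c_l=\beta_1^l+\pi_l$. By \eqref{eq:weights} and $\omega_t\le2\ve$,
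\[
\sum_{l\le n}c_l\lesssim1,\qquad\sum_{l\le n}\pi_l^2\lesssim\ve .
\]
Work on $\mathcal H_i$, and let $X=\max_{l\le i}a^{-l}\|\partial x_l\|$. We have $\|\partial g_0\|\lesssim\upsilon/\eta$, and $\|\partial g_l\|\le La^lX$ for $1\le l\le i$. Hence
\begin{equation}\label{eq:mv}
\|\partial m_l\|\lesssim\beta_1^l\upsilon/\eta+a^lX,\qquad\|\partial\hv_l\|\lesssim\pi_l\upsilon/\eta+a^lX .
\end{equation}
This holds for $l<i$, and also for $l=i$ if both runs are held one step longer. The definition of $y$ gives, for $1\le l\le i$,
\begin{equation}\label{eq:xw}
\|\partial x_l-S\partial w_l\|=\eta b\,\|\partial(P_{l-1}m_{l-1})\|\lesssim c_{l-1}\upsilon+\eta a^lX .
\end{equation}
With \eqref{eq:IH}, we get $X\lesssim\upsilon+\eta X$, and so $X\lesssim\upsilon$. In particular, $\|\partial S_i\|\lesssim(1+\pi_{i-1}/\eta)a^i\upsilon$ for $i\ge1$.

\paragraph{The recursion.} While both runs are held, \eqref{eq:y} reads $w_{i+1}=w_i-\alpha S_ig_i-\alpha SD_{s-1}R_i$. At $i=0$, the choice of direction and Lemma~\ref{lem:proxy} give $\|\partial w_1+\alpha qu\|\lesssim\ve\upsilon$.

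For $i\ge1$, let $\bar H_i$ be the mean of $\nabla^2f$ on the segment from $x_i'$ to $x_i$. Then $\|\bar H_i-\nabla^2f(y_s)\|\le2\rho B$, and
\[
\partial w_{i+1}=A\,\partial w_i-\alpha\big(r_i^{(1)}+r_i^{(2)}+M_i\big),
\]
where
\begin{align*}
r_i^{(1)}&=(S_iS^{-1}-I)H\partial w_i+S_i\big(\bar H_i-\nabla^2f(y_s)\big)S\,\partial w_i,\\
r_i^{(2)}&=S_i\bar H_i(\partial x_i-S\partial w_i)+(\partial S_i)\nabla f(x_i')+SD_{s-1}\,\partial R_i,\\
M_i&=S_i\,\partial\xi_i+(\partial S_i)\xi_i' .
\end{align*}

\paragraph{Estimating the three terms.} On $\mathcal H_i$, \eqref{eq:Sj} and \eqref{eq:IH} give
\[
\|r_i^{(1)}\|\le\big(\QO\ve^{2/5}(2\lambda+\ve^{1/8})+8\rho B\big)a^i\upsilon\le\mu a^i\upsilon,\qquad\mu:=9\rho B+\ve^{1/3}\lambda .
\]
Here we used $2/5+1/8>1/2$.

Suppose that $\mathcal H_j$ holds for some $j<n$, and that both runs are held at step $k+n$. We bound the contributions of the three parts of $r_i^{(2)}$ to $\alpha\sum_{i=1}^ja^{-i}\|r_i^{(2)}\|/\upsilon$.
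\begin{itemize}[leftmargin=15pt]
\item By \eqref{eq:xw}, the first part contributes $\lesssim\eta+\eta^2K\lesssim\ve$.
\item The second contributes $\lesssim\sum_i(\alpha+\pi_{i-1})\|\nabla f(x_i')\|\lesssim\ve^{1/6}+\ve^{2/5}$, by the definition of being held.
\item By Lemma~\ref{lem:proxy} and \eqref{eq:mv}, $\|\partial R_i\|\lesssim\ve\big(1+(c_{i-1}+c_i)/\eta\big)a^i\upsilon$. So the third contributes $\lesssim\ve\eta K+\ve\lesssim\ve^{1/2}$.
\end{itemize}
The total is $\lesssim\ve^{1/6}$.

The vectors $\mathbf 1_{\mathcal H_i}M_i$ are martingale differences. Since $\|\partial\xi_i\|\le2L\|\partial x_i\|$, they are sub-Gaussian with deterministic scales $\lesssim(1+\pi_{i-1}/\eta)a^i\upsilon$. By Lemma~\ref{lem:conc}(i) and a union bound, with probability at least $9/10$, for all $j<n$,
\begin{equation}\label{eq:mart}
\Big\|\alpha\sum_{i=1}^jA^{j-i}\mathbf 1_{\mathcal H_i}M_i\Big\|\lesssim(\eta\sqrt K+\sqrt\ve)\,a^j\upsilon\lesssim\ve^{1/2}a^j\upsilon .
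\end{equation}

\paragraph{Closing the induction.} With positive probability, \eqref{eq:mart} holds and both runs are held at step $k+n$. Fix such an outcome. The event $\mathcal H_0$ holds. Assume $\mathcal H_j$ for some $j<n$. Unrolling the recursion and using $Au=au$,
\begin{equation}\label{eq:grow}
a^{-j}\|\partial w_{j+1}+\alpha qa^ju\|\le(\alpha n\mu+\QO\ve^{1/6})\,\upsilon\le\upsilon/2,
\end{equation}
because $\alpha n\mu\le27/C_1+3\iota\ve^{1/3}$.

For the second bound in \eqref{eq:IH}, note that $x(1-x)^l\le1/(l+1)$ on $[0,1]$. This gives $\|HA^l\|\le\lambda a^l+1/(\alpha(l+1))$, and therefore $\alpha\sum_{l<n}a^{-l}\|HA^l\|\le5\iota$. Apply this to the terms $r_i^{(1)}$, and apply $\|H\|\le L$ to the other errors:
\[
a^{-j}\|H\partial w_{j+1}\|\le(\lambda+5\iota\mu+\QO\ve^{1/6})\,\upsilon\le(2\lambda+\ve^{1/8})\,\upsilon .
\]
So $\mathcal H_{j+1}$ holds, and \eqref{eq:grow} is valid for all $j<n$. At $j=n-1$ it gives
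\[
\|\partial w_n\|\ge a^{n-1}\upsilon/2\ge T\upsilon/4\ge\ve^{-2}/\QO>2B .
\]
This is impossible, since both runs are held and so $\|w_n\|,\|w_n'\|<B$. The claim on $\mathcal A$ follows, and with it the lemma.
\end{proof}

\end{document}
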